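\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergent expansions for coalescing Aharonov--Bohm poles]{Convergent expansions and exact vanishing orders for Aharonov--Bohm eigenvalues with many coalescing poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

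\begin{abstract}
We prove that the Dirichlet eigenvalues of Aharonov--Bohm operators with coalescing poles are sums of convergent series in powers of the collision parameter and of its logarithm. The number of poles, the circulations and the multiplicities are arbitrary. The poles may follow any analytic trajectories, merge at different rates, and reach an analytic part of the boundary.

For an odd number of half-integer poles colliding at an interior point along straight lines, the eigenvalues are analytic at the collision. If the limit eigenvalue is simple and its eigenfunction vanishes to order $m/2$, the possible finite orders of the eigenvalue variation are exactly the integers $N\ge m$. In a given domain only finitely many of them occur, because the eigenvalues are definable in an o-minimal structure.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the complete expansion of Aharonov--Bohm eigenvalues near a collision of poles. Let $\Omega\subset\R^2=\C$ be a bounded open set. We write $D_r(b)$ for the open disc of centre $b$ and radius $r$, and $D_r=D_r(0)$. For real $b$, $D_r^+(b)$ is the upper half of $D_r(b)$. The potential with pole $b$ and circulation $\rho\in\R$ is $A_b^\rho(x)=\rho\nabla\arg(x-b)$. Given $a=(a^1,\dots,a^k)\in\overline\Omega^k$ and $\rho=(\rho^1,\dots,\rho^k)\in\R^k$, let $H(a,\rho)$ be the Friedrichs extension of
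\[
\Big(i\nabla+\sum_{j=1}^kA_{a^j}^{\rho^j}\Big)^2\quad\text{on }C_c^\infty(\Omega\setminus\{a^1,\dots,a^k\}).
\]
Its eigenvalues, repeated according to multiplicity, are $\la_1(a,\rho)\le\la_2(a,\rho)\le\cdots$. When the poles depend on $\e\ge0$, we put $\la_{\e,n}=\la_n(a_\e,\rho)$.

L\'ena \cite{Lena} proved that the eigenvalues are continuous in $a$, and that simple eigenvalues are analytic while the poles are distinct and interior; see also \cite{BNNT}. For one pole, the leading term of the variation is studied in \cite{AF15,AF16}, at double eigenvalues in \cite{AF24}, and at the boundary in \cite{AFNN}. Analyticity can fail at a collision: for two half-integer poles the variation may have order $1/|\log\e|$ \cite{AFHL,AFL}.

The closest earlier work is that of Felli, Noris, Ognibene and Siclari \cite{FNOS}. They consider half-integer circulations, a simple limit eigenvalue, and poles $a^j_\e=\e a^j$ tending to $0\in\Omega$, with restrictions on collinear poles. They express the dominant part of the variation through a minimization problem. For $k$ odd they deduce
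\begin{equation}\label{eq:FNOS}
\la_{\e,n}-\la_{0,n}=2\big(\mathcal E-L(\Psi_0)\big)\e^m+o(\e^m),
\end{equation}
where $m/2$ is the vanishing order of the limit eigenfunction at $0$ and the coefficient is defined by a blow-up problem \cite[Theorems 2.1 and 2.2]{FNOS}. They also show that the coefficient can be zero, and point out that the order of the variation is then unknown \cite[Proposition 2.3 and Remark 6.9]{FNOS}. Felli, Noris and Siclari \cite{FNS} extend the one-term expansion to real circulations with non-integer sum, again for simple eigenvalues and straight lines.

We replace these one-term formulas by convergent series, with no assumption on circulations, multiplicities, collinearity or relative rates of collision. It follows that a non-constant eigenvalue always has an exact order $\e^\gamma|\log\e|^q$. In the setting of \eqref{eq:FNOS} the eigenvalue is analytic in $\e$ in spite of the collision, and we determine which finite orders can occur.

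Convergent expansions are known in several problems with small holes, through the functional analytic approach of Lanza de Cristoforis \cite{Lanza}; see \cite{ALM} for capacities and \cite{CDDM} for perforated sectors. Low energy resolvent expansions for a fixed configuration of poles in the plane are obtained in \cite{CDY}. Our proof follows the nested clusters of poles from the smallest scale to the largest, and transports a Dirichlet-to-Neumann operator across the annuli between scales. The main difficulty comes from nested clusters of integer circulation, such as four half-integer poles forming two tight pairs. The limit of the matching problem is then not invertible, so the implicit function theorem does not apply. We use positivity to reduce this degeneracy to one scalar division for each cluster.

\section{Statement of the main results}

A point $P\in\overline\Omega$ is \emph{admissible} if either $P\in\Omega$, or there is a biholomorphic map $\psi$ from a disc $D_R$ onto a neighbourhood of $P$ with $\psi(0)=P$ and $\psi^{-1}(\Omega)=D_R^+$. In a moving configuration, a \emph{cluster} is a set of at least two poles whose diameter tends to zero and is negligible compared with its distance from every other pole. Let
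\[
\Gamma=\Z+2\rho^1\Z+\dots+2\rho^k\Z,
\]
so that $\Gamma=\Z$ for half-integer circulations. A \emph{monomial} is a function $\e^\gamma|\log\e|^q$ with $(\gamma,q)\in\Gamma\times\Z$. It is \emph{small} if it tends to $0$ as $\e\to0^+$.

\begin{theorem}\label{t:main}
Let $\rho\in\R^k$. Let $a^1_\e,\dots,a^k_\e$ be real analytic near $\e=0$, distinct and in $\Omega$ for small $\e>0$, with admissible limits $a_0^j$. For every $n$ there are small monomials $\fm_1,\dots,\fm_s$ and a real power series $F$, convergent near $0\in\R^s$, such that $F(0)=\la_{0,n}$ and
\[
\la_{\e,n}=F\big(\fm_1(\e),\dots,\fm_s(\e)\big)\quad\text{for all small }\e>0.
\]
Either $\la_{\e,n}=\la_{0,n}$ for all small $\e>0$, or there are $c\ne0$ and $(\gamma,q)\in\Gamma\times\Z$ such that
\begin{equation}\label{eq:order}
\la_{\e,n}-\la_{0,n}=c\,\e^\gamma|\log\e|^q(1+o(1))\quad\text{as }\e\to0^+.
\end{equation}
If all $a_0^j$ are in $\Omega$ and no cluster has integer total circulation, the monomials can be taken without logarithms.
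\end{theorem}

\subsection{Poles moving along straight lines}
In this case three explicit variables suffice.

\begin{theorem}\label{t:lines}
Let $0\in\Omega$ and $a_\e^j=\e a^j$, where $a^1,\dots,a^k\in\C$ are distinct. Let $\nu=\dist(\sum_j\rho^j,\Z)$, and let $\la_0$ be an eigenvalue of $H(a_0,\rho)$ of multiplicity $d$. For small $\e>0$, the $d$ eigenvalues tending to $\la_0$ are those of a Hermitian $d\times d$ matrix whose entries are convergent power series in
\[
\big(\e,\ \e^{2\nu},\ \e^{2-2\nu}\big)\quad\text{if }\nu>0,\qquad\quad
\big(\e,\ |\log\e|^{-1},\ \e^2|\log\e|\big)\quad\text{if }\nu=0.
\]
If $\nu=\frac12$, every $\la_{\e,n}$ is a convergent power series in $\e$, whatever the multiplicity of $\la_{0,n}$.
\end{theorem}

For half-integer circulations, $\nu=\frac12$ when $k$ is odd and $\nu=0$ when $k$ is even. The collinear configurations left open in \cite[Section 8]{FNOS} are included. The next theorem describes what happens when the coefficient in \eqref{eq:FNOS} is zero.

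\begin{theorem}\label{t:orders}
Let $k$ and $m$ be odd positive integers, $\rho^j=\frac12$, and $a^j_\e=\e a^j$ with distinct $a^j$.
\begin{enumerate}[\rm(i)]
\item Let $\Omega\ni0$ be a bounded simply connected domain. Suppose that $\la_{0,n}$ is simple and that its eigenfunction vanishes to order $m/2$ at $0$. Then $\la_{\e,n}-\la_{0,n}=\sum_{l\ge m}b_l\e^l$, with a convergent series, for small $\e>0$.
\item For every integer $N\ge m$ there are a smooth strictly convex domain $\Omega$, an index $n$ as in {\rm(i)}, and points $a^1,\dots,a^k$ on distinct lines through $0$, such that $b_l=0$ for $l<N$ and $b_N\neq0$. The sign of $b_N$ can be prescribed.
\end{enumerate}
\end{theorem}

The constant alternative in Theorem \ref{t:main} does occur, for example when one pole moves on a circle concentric with a disc $\Omega$. We do not decide whether it can occur in Theorem \ref{t:orders}(i).

\subsection{Uniformity with respect to the configuration}
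A set or function is called \emph{definable} if it is first-order definable, with real parameters, in $\R_{\rm an,exp}$. This is the real ordered field with the exponential function and the restrictions of real analytic functions to compact boxes. The structure is o-minimal \cite{DM}: every definable subset of $\R$ is a finite union of points and intervals.

\begin{theorem}\label{t:def}
Let $K$ be a compact semialgebraic subset of $\Omega$, or let $K=\Omega$ if every point of $\partial\Omega$ is admissible. Then $(a,\rho)\mapsto\la_n(a,\rho)$ is definable on $K^k\times[0,1]^k$, collisions included.
\end{theorem}

\begin{corollary}\label{c:finite}
Fix $\Omega$, $K$ as above, $k$, $\rho$, $n$ and a degree $d$. Only finitely many pairs $(\gamma,q)$ occur in \eqref{eq:order} as $a_\e$ ranges over all polynomial trajectories of degree at most $d$ which lie in $K^k$ for small $\e>0$.
\end{corollary}

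Section \ref{s:prel} introduces the classes of functions in which we work. Section \ref{s:dtn} treats the Dirichlet-to-Neumann operator of a cluster. In Section \ref{s:exp} we deduce Theorems \ref{t:main}, \ref{t:lines} and \ref{t:def}, except that the argument for poles reaching the boundary is postponed to Section \ref{s:bdry}. Theorem \ref{t:orders} is proved in Section \ref{s:odd}.

\section{Preliminaries}\label{s:prel}

\subsection{The magnetic energy}
We write $\nabla_A=\nabla-iA$ and use three standard facts. First, $|\nabla|u||\le|\nabla_Au|$ (the diamagnetic inequality). Second, by truncation and a logarithmic cut-off, a function of finite energy can be approximated by functions vanishing near the interior poles. Thus the form domain imposes no condition at these poles other than finite energy. Third, two curl-free potentials with the same circulation along every closed curve differ by a gradient $\nabla\phi$, and multiplication by $e^{i\phi}$ intertwines the two operators.

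\subsection{Analytic rings and fields}
Fix a filter on a set of parameters. All functions of the parameter are regarded as germs along the filter, and limits are taken along it. The basic example is $\e\to0^+$.

An \emph{analytic ring} is a set $\cR$ of real germs with finite limits, containing the constants, such that $F(f)\in\cR$ whenever $f\in\cR^s$ and $F$ is real analytic near $\lim f$. An \emph{analytic field} is a field $\cK$ of real germs, each with a limit in $[-\infty,+\infty]$, whose bounded elements form an analytic ring. A non-zero $f\in\cK$ has eventually constant sign, since $f$ or $1/f$ has a non-zero limit. Hence $\cK$ is totally ordered. It also contains $\sqrt{f^2+g^2}$ for $f,g\in\cK$, as one sees by factoring out the larger of $|f|$ and $|g|$.

A germ $X$ with values in a complex Banach space is \emph{$\cR$-analytic} if $X=F(f)$, with $f\in\cR^s$ and $F$ holomorphic near $\lim f\in\C^s$. For scalars this means $X\in\cR+i\cR$. The property is preserved by holomorphic maps defined near $\lim X$. In particular it is preserved by products, and by inversion when the limit is invertible. It is also preserved by conjugation and adjoints.

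We write $O_\cR(\eta)$ for $\eta$ times an $\cR$-analytic germ. By Taylor's formula,
\begin{equation}\label{eq:taylor}
F(f,y)=F(f,0)+O_\cR(\eta)\quad\text{if $y\to0$ and all components of $y$ are in $\eta\cR$}.
\end{equation}

The next lemma is a version of Rellich's theorem, proved by the usual reduction process \cite[Chapter II]{Kato}.

\begin{lemma}\label{l:rellich}
Let $\cK$ be an analytic field. The ordered eigenvalues of a Hermitian matrix $\mathsf M$ with entries in $\cK+i\cK$ belong to $\cK$.
\end{lemma}

\begin{proof}
We use induction on the size. Subtracting a multiple of the identity, we may assume that $\mathsf M$ is traceless and non-zero. Divide it by the largest absolute value of the real and imaginary parts of its entries. It is then $\cR$-analytic, where $\cR$ is the bounded part of $\cK$, and its limit $\mathsf M_0$ has at least two distinct eigenvalues. The Riesz projections of $\mathsf M$ around these eigenvalues are $\cR$-analytic. Apply each of them to a basis of the corresponding eigenspace of $\mathsf M_0$, and orthonormalize. In the resulting $\cR$-analytic basis, $\mathsf M$ splits into smaller Hermitian blocks. Their eigenvalues are in $\cK$, and they can be ordered because $\cK$ is totally ordered.
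\end{proof}

The following fields consist of convergent grid-based series, in the terminology of \cite{vdH}.

\begin{lemma}\label{l:field}
Let $\mathfrak M$ be a multiplicative group of monomials. Let $\cR$ be the analytic ring of convergent power series in finitely many small elements of $\mathfrak M$. Every non-zero $f\in\cR$ has the form $\fm u$, with $\fm\in\mathfrak M$, $u\in\cR$ and $\lim u\ne0$. Consequently $\mathfrak M\cR$ is an analytic field with bounded part $\cR$.
\end{lemma}

\begin{proof}
Write $f=\sum_{\alpha\in\N^s}f_\alpha\fm^\alpha$, where $\fm^\alpha=\fm_1^{\alpha_1}\cdots\fm_s^{\alpha_s}$. Monomials are totally ordered by growth, and $\alpha\mapsto\fm^\alpha$ is strictly decreasing for the product order on $\N^s$. By Dickson's lemma, every subset of $\N^s$ has finitely many minimal elements. So this map has finite fibres, and every non-empty set of its values has a largest element.

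Collect equal monomials in the series, and let $\fm$ be the largest one whose total coefficient $c$ is non-zero. Let $\alpha^{(1)},\dots,\alpha^{(l)}$ be the minimal elements of $\{\alpha:\fm^\alpha=o(\fm)\}$. By absolute convergence there are convergent series $F_i$ such that
\[
f=\fm\Big(c+\sum_{i=1}^l\frac{\fm^{\alpha^{(i)}}}{\fm}F_i(\fm_1,\dots,\fm_s)\Big).
\]
The quotients are small monomials, so the bracket is a unit of $\cR$. Finally, $\mathfrak M\cR$ is closed under addition because the larger of two monomials can be factored out.
\end{proof}

\section{Definition and properties of the operator $\Lambda$}\label{s:dtn}

Let $D=D_r(z)$ contain poles of total circulation $\beta$, with none on $\partial D$. After a gauge transformation the potential $A$ equals $A_z^\beta$ near $\partial D$; we then call it \emph{normalized}. Through the polar angle we identify traces on $\partial D$ with elements of $Y=H^{1/2}(\mathbb S^1)$. The pairing $\langle\cdot,\cdot\rangle$ of $Y^*$ with $Y$ extends $\int_0^{2\pi}g\bar h\,d\theta$.

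By the diamagnetic inequality,
\begin{equation}\label{eq:poinc}
\int_D|\nabla_Au|^2\ge5r^{-2}\int_D|u|^2\quad\text{if $u$ has zero trace}.
\end{equation}
For $|\kappa|<\frac12$ and $g\in Y$ there is therefore a unique finite energy solution $u$ of $(i\nabla+A)^2u=\kappa r^{-2}u$ with trace $g$. Define
\[
\langle\Lambda_D(\kappa)g,h\rangle=\int_D\big(\nabla_Au\cdot\overline{\nabla_Av}-\kappa r^{-2}u\bar v\big),
\]
where $v$ is any finite energy function with trace $h$. This operator does not depend on the normalized potential, and it is invariant under translations and dilations. Also $\Lambda_D(0)\ge0$. We regard $\Lambda_D$ as an element of the Banach space of bounded holomorphic functions from $\{|\kappa|<\frac12\}$ to $\mathcal L(Y,Y^*)$, and we treat other functions of $\kappa$ in the same way.

Choose an integer $n_*$ and a sign so that $\nu=\pm(n_*-\beta)\in[0,\frac12]$. Below, $\beta$ is either constant or a bounded element of an analytic field, so both choices can be made independently of the parameter. On $e_n=e^{i(n_*\pm n)\theta}$, $n\in\Z$, the radial equation is Bessel's equation of order
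\[
\mu_n=n+\nu\quad(n\ge0),\qquad\mu_n=|n|-\nu\quad(n<0).
\]
For $r=1$, its regular solution is $p_n(s)=s^{\mu_n}j_{\mu_n}(\kappa s^2)$, where
\[
j_\mu(w)=\sum_{l\ge0}\frac{(-w/4)^l}{l!\,(\mu+1)\cdots(\mu+l)}.
\]
If $\re\mu\ge-\frac14$ and $|w|\le1$, then $|j_\mu(w)-1|\le e^{1/3}-1<\frac12$. Hence
\begin{equation}\label{eq:h}
j_\mu(w)^{-2}=\sum_{l\ge0}h_l(\mu)w^l,\qquad h_0=1,\quad|h_l(\mu)|\le4,
\end{equation}
with $h_l$ holomorphic. If the centre is the only pole, $\Lambda_D$ is the diagonal operator
\[
L(\kappa)=\diag\big(\mu_n+2\kappa j_{\mu_n}'(\kappa)/j_{\mu_n}(\kappa)\big).
\]
We extend the $\mu_n$ affinely to complex $\nu$ within distance $\frac18$ of $[0,\frac12]$. A uniformly bounded sequence of holomorphic functions is holomorphic with values in $\ell^\infty$. Thus $L$ is $\cR$-analytic when $\nu\in\cR$.

\subsection{Crossing a long annulus}
For $0<t<1$ put
\[
\omega=\omega(t,\nu)=\int_t^1s^{2\nu-1}\,ds,\qquad\tau=1/\omega,\qquad\eta=t^{2-2\nu}\omega.
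\]
Directly from the integral,
\begin{equation}\label{eq:omega}
1-t\le\omega\le|\log t|,\qquad 0<\tau-2\nu=t^{2\nu}\tau\le\frac1{|\log t|},\qquad t^{1-2\nu}\omega\le1.
\end{equation}
In particular $\eta\to0$ and $\eta\omega\to0$ as $t\to0$, uniformly in $\nu\in[0,\frac12]$.

\begin{lemma}\label{l:neck}
Let all poles of $D=D_r(z)$ lie in $D'=D_{tr}(z)$, where $t\to0^+$. Let $\cR$ be an analytic ring containing $\nu,t,t^{2\nu},t^{2-2\nu},\tau,\eta$, and suppose that $\Lambda_{D'}$ is $\cR$-analytic. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $L(0)+\Lambda_{D'}(0)$ has an invertible limit;
\item $\cR$ is the bounded part of an analytic field.
\end{enumerate}
Then $\Lambda_D$ is $\cR$-analytic and $\Lambda_D-L\to0$.
\end{lemma}

\begin{proof}
Take $z=0$, $r=1$, and the potential $A_0^\beta$ on the whole annulus.

\smallskip\noindent\textbf{Step 1: an exact formula.}
Let $E$ and $G$ be the diagonal operators with entries
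\[
E_n=\frac{p_n(t)}{p_n(1)},\qquad G_n=\Big(p_n(t)^2\int_t^1\frac{ds}{s\,p_n(s)^2}\Big)^{-1}.
\]
Step 2 shows that $G$ is well defined. A solution $f$ of the $n$-th radial equation satisfies $(f/p_n)'=C/(sp_n^2)$, that is, $sf'-(sp_n'/p_n)f=C/p_n$. Hence a solution $u$ on the annulus, with traces $g$ at $s=1$ and $h$ at $s=t$, satisfies
\[
s\partial_su|_{s=t}=L(\kappa t^2)h+G(Eg-h),\qquad\partial_su|_{s=1}=L(\kappa)g+EG(Eg-h).
\]
It extends to a solution in $D$ exactly when the first expression equals $\Lambda_{D'}(\kappa t^2)h$. Put $X=\Lambda_{D'}(\kappa t^2)-L(\kappa t^2)$. Whenever $G+X$ is invertible, we obtain
\begin{equation}\label{eq:neck}
\Lambda_D=L+ETE,\qquad T=G-G(G+X)^{-1}G.
\end{equation}
Separating the indices $n\ge0$ from $n<0$ gives $E=t^\nu E^++t^{1-\nu}E^-$, with $E^\pm$ $\cR$-analytic on both $Y$ and $Y^*$. Moreover $X=\Lambda_{D'}(0)-L(0)+O_\cR(t^2)$.

\smallskip\noindent\textbf{Step 2: the operator $G$.}
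By \eqref{eq:h}, $G_n^{-1}=j_{\mu_n}(\kappa t^2)^2S_n$, where
\[
S_n=\sum_{l\ge0}h_l(\mu_n)\kappa^lI_{nl},\qquad I_{nl}=t^{2\mu_n}\int_t^1s^{2l-2\mu_n-1}\,ds.
\]
For $l\ne|n|$ we have $I_{nl}=(t^{2l}-t^{2\mu_n})/(2(\mu_n-l))$, and $|\mu_n/(\mu_n-l)|\le1+4l$, also for complex $\nu$. For $l=|n|$, $I_{nl}$ equals $t^{2n}\omega$ if $n\ge0$ and $t^{2|n|-2}\eta$ if $n<0$.

For $n\neq0$, write $t^{2\mu_n}=t^{2|n|-2}t^{2\pm2\nu}$. Then $2\mu_nS_n$ is a holomorphic function of $\nu$ and of
\[
y=(t^2,\ t^{2+2\nu},\ t^{2-2\nu},\ t^2\omega,\ \eta),
\]
whose components we treat as independent small complex variables. It is bounded uniformly in $n$ and $\kappa$, and it equals $1$ at $y=0$. All components of $y$ are in $\eta\cR$, since $t^{2-2\nu}=\eta\tau$ and $t^2\omega=\eta t^{2\nu}$. For $n=0$,
\[
\tau S_0=1+\sum_{l\ge1}h_l(\nu)\kappa^l\,\frac{\tau t^{2\nu}-\tau t^{2l}}{2(l-\nu)},
\]
which is $\cR$-analytic and tends to $1$ by \eqref{eq:omega}. Using \eqref{eq:taylor}, we conclude that
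\begin{equation}\label{eq:G}
\big(G_n/2\mu_n\big)_{n\ne0}=1+O_\cR(\eta)\ \text{ in }\ell^\infty,\qquad G_0=\tau(1+\vartheta),
\end{equation}
where $\vartheta$ is $\cR$-analytic and tends to $0$. Thus $G$ is $\cR$-analytic and $G-2L(0)\to0$. By \eqref{eq:omega} we also have $\|E\|=O(t^\nu)$ and $\|GE\|=O(t^\nu\tau)$.

In case (a), $G+X$ has an invertible limit, so $T$ is $\cR$-analytic. The product $ETE$ involves only the additional factors $t^{2\nu}$, $t$, $t^{2-2\nu}$, and its norm is $O(t^{2\nu}\tau)$. This settles case (a).

\smallskip\noindent\textbf{Step 3: case (b).}
We claim that $\tau(G+X)^{-1}$ exists and is $\cR$-analytic. Let $\Pi$ be the Fourier projection onto $e_0$, and let
\[
Z=L(0)(I-\Pi)+\Lambda_{D'}(0).
\]
This operator is non-negative, and it is uniformly coercive on $\ker\Pi$. Its scalar Schur complement $\sigma_0$ on $\C e_0$ therefore belongs to $\cR$ and is non-negative. By \eqref{eq:G},
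\[
G+X=Z+(\tau-\nu+\tau\vartheta)\Pi+O_\cR(\eta).
\]
The block of $G+X$ on $\ker\Pi$ has an $\cR$-analytic inverse, and the Schur complement is
\[
\sigma=\sigma_0+\tau-\nu+\tau\vartheta+O_\cR(\eta).
\]
Since $\tau\ge2\nu$, the quotient $w=\tau/(\sigma_0+\tau-\nu)$ takes values in $(0,2]$. It is a bounded element of the field, so $w\in\cR$. Likewise $\eta\omega\in\cR$, and it tends to $0$. Therefore
\[
\frac\tau\sigma=\frac{w}{1+w\vartheta+O_\cR(\eta\omega)}
\]
is $\cR$-analytic. The claim follows from the block inversion formula.

By \eqref{eq:omega}, the germs $t^{1-2\nu}$, $t^{1-2\nu}\omega$ and $t\omega$ are bounded elements of the field. Hence $t^{-\nu}E$ and $J=(t^\nu\tau)^{-1}GE$ are $\cR$-analytic. Formula \eqref{eq:neck} becomes
\[
\Lambda_D-L=t^{2\nu}\tau\,\big[(t^{-\nu}E)J-J\,\tau(G+X)^{-1}J\big],
\]
which is $\cR$-analytic and tends to $0$.
\end{proof}

\subsection{Removing small discs}\label{ss:thick}
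Let $W$ be either $D_1$ or $\Omega$. Suppose that the poles converge to points of $W$, and let $z_1^0,\dots,z_l^0$ be their distinct limits. Let $\beta_i\in\cR$ be the total circulation of the poles tending to $z_i^0$, and choose centres $z_i\in\cR+i\cR$ with $z_i\to z_i^0$. Fix $r>0$ so that the closures of the discs $D_{4r}(z_i^0)$ are disjoint and contained in $W$. Take real cut-offs $\chi_i\in C_c^\infty(D_{3r}(z_i^0))$ equal to $1$ on $D_{2r}(z_i^0)$, and put
\[
U=W\setminus\bigcup_i\overline{D_r(z_i^0)},\qquad\Phi=\id+\sum_i(z_i-z_i^0)\chi_i.
\]
Eventually $\Phi$ is a diffeomorphism of $W$ which translates $D_r(z_i^0)$ onto $D_r(z_i)$.

By subtracting from $A^1_{z_i^0}$ the gradient of a smooth function, we obtain a fixed field $B_i$ which equals $A^1_{z_i^0}$ on $D_{2r}(z_i^0)$ and vanishes on the other discs $D_{2r}(z_h^0)$. If $W=D_1$, we also arrange that $B_i=A_0^1$ near $\partial W$. Define $A$ on $\Phi(U)$ as the push-forward of the $1$-form $\sum_i\beta_iB_i$, and on each $D_r(z_i)$ as a normalized potential. These pieces fit together smoothly and have the correct circulations, so $A$ is gauge equivalent to the original potential.

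For $u,v\in H^1(U)$, write $\tilde u=u\circ\Phi^{-1}$, $\tilde v=v\circ\Phi^{-1}$, and set, for $|\la|r^2<\frac12$,
\begin{equation}\label{eq:Q}
Q(\la)[u,v]=\int_{\Phi(U)}\big(\nabla_A\tilde u\cdot\overline{\nabla_A\tilde v}-\la\tilde u\bar{\tilde v}\big)+\sum_i\big\langle\Lambda_{D_r(z_i)}(\la r^2)\tilde u,\tilde v\big\rangle.
\end{equation}
This is the Schur complement of the form of $(i\nabla+A)^2-\la$ on $W$ with respect to the functions supported in the small discs. That block is coercive by \eqref{eq:poinc}. After the change of variables $\Phi$, the coefficients of the integral are rational in the coordinates of the $z_i$ and polynomial in the $\beta_i$. So $Q$ is $\cR$-analytic as soon as all $\Lambda_{D_r(z_i)}$ are.

\begin{lemma}\label{l:thick}
If $W=D_1$ and all $\Lambda_{D_r(z_i)}$ are $\cR$-analytic, then $\Lambda_{D_1}$ is $\cR$-analytic. If each $\Lambda_{D_r(z_i)}$ has the same limit as the corresponding operator $L$, then $\lim\Lambda_{D_1}$ is the operator with poles $z_i^0$ and circulations $\lim\beta_i$.
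\end{lemma}

\begin{proof}
Let $u\in H^1(U)$ vanish on $\partial D_1$, and extend $\tilde u$ into the small discs as a solution. By \eqref{eq:poinc} on $D_1$, and since $A$ is uniformly bounded on $\Phi(U)$,
\[
\re Q(\kappa)[u,u]\ge c\|u\|_{H^1(U)}^2\quad\text{for }|\kappa|<\tfrac12,
\]
with $c>0$ independent of the parameter. So the block of $Q$ on these functions has an invertible limit. The operator $\Lambda_{D_1}$ is the Schur complement of $Q$ with respect to this block, and both assertions follow.
\end{proof}

\subsection{Nested clusters}
We now make the following assumption.
\begin{itemize}
\item[(H)] $\cK_0\subset\cK$ are analytic fields, and $\cR$ is the bounded part of $\cK$. The poles are distinct points of $\Omega$ with coordinates in $\cK_0$ and admissible limits, and the circulations are in $\cR$. For every $t\in\cK_0$ with $t\to0^+$, the field $\cK$ contains $\omega\big(t,\dist(\sum_{a^j\in C}\rho^j,\Z)\big)$ for each cluster $C$. If some pole tends to $\partial\Omega$, it also contains $\log t$.
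\end{itemize}

\begin{proposition}\label{p:cluster}
Assume {\rm(H)}. Let $C$ be a cluster or a single pole, and let $z\in C$. Let $R\in\cK_0$ be positive, with $\operatorname{diam}C=o(R)$. Then the operator $\Lambda_{D_R(z)}$ associated with the poles of $C$ is $\cR$-analytic, and $\Lambda_{D_R(z)}-L\to0$.
\end{proposition}

\begin{proof}
We use induction on the number of poles. For one pole, $\Lambda_{D_R(z)}=L$. Otherwise let $R'=2\max_{a^j\in C}|a^j-z|\in\cK_0$. The rescaled poles $(a^j-z)/R'$ converge in $\overline{D_{1/2}}$. One of them is $0$ and another has modulus $\frac12$. Grouping them by their limits therefore splits $C$ into proper subsets, each of which is a cluster or a single pole. Choose one pole of each subset as a centre. The induction hypothesis and Lemma \ref{l:thick} show that $\Lambda_{D_{R'}(z)}$ is $\cR$-analytic.

Let $t=R'/R$. By (H), $\omega\in\cK$, and hence $t^{2\nu}=1-2\nu\omega\in\cK$. All the germs listed in Lemma \ref{l:neck} are thus bounded elements of $\cK$, and case (b) of that lemma applies.
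\end{proof}

\section{Convergent expansion of the eigenvalue variation}\label{s:exp}

Let $H=H(a,\rho)$ and $H_0=H(\lim a,\lim\rho)$.

\begin{proposition}\label{p:matrix}
In the setting of Subsection \ref{ss:thick} with $W=\Omega$, suppose that for every small fixed $r$ each $\Lambda_{D_r(z_i)}$ is $\cR$-analytic and has the same limit as the corresponding $L$. Then the $n$-th eigenvalue of $H$ tends to that of $H_0$, for every $n$. If $\la_0$ is an eigenvalue of $H_0$ of multiplicity $d$, the $d$ eigenvalues tending to $\la_0$ are those of an $\cR$-analytic Hermitian $d\times d$ matrix.
\end{proposition}

\begin{proof}
Take $r$ so small that $|\la|r^2<\frac12$ on the bounded range of $\la$ under consideration. Restrict $Q$ to the closure in $H^1(U)$ of the functions vanishing near $\partial\Omega$. Since $Q(\la)$ is a Schur complement with respect to a coercive block, it is invertible exactly when $\la$ is not an eigenvalue of $H$. For real $\la$, its negative index is the number of eigenvalues below $\la$. The same holds for $\lim Q$ and $H_0$. The negative index of an invertible Hermitian form is stable under small perturbations in norm, so the eigenvalues converge.

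To construct the matrix we use two contour moments of the resolvent, as in \cite{Beyn}. Let $u_1^0,\dots,u_d^0$ be an orthonormal basis of $\ker(H_0-\la_0)$. Let $f_i$ equal $u_i^0$ outside the discs $D_{3r}(z_h^0)$ and zero inside them. By unique continuation the $f_i$ are linearly independent, so the matrix $V_0=((u^0_l,f_i)_{L^2})_{i,l}$ is invertible. On a small circle around $\la_0$ define
\[
(\mathsf B_p)_{il}=-\frac1{2\pi i}\oint\la^p\big((H-\la)^{-1}f_l,f_i\big)_{L^2}\,d\la,\qquad p=0,1.
\]
Since $\Phi=\id$ on the supports of the $f_i$, we may replace $(H-\la)^{-1}$ by $Q(\la)^{-1}$. Hence $\mathsf B_0$ and $\mathsf B_1$ are $\cR$-analytic, and $\lim\mathsf B_0=V_0V_0^*>0$.

Let $u_1,\dots,u_d$ be orthonormal eigenfunctions of $H$ for the eigenvalues inside the circle. Let $\mathsf D$ be the diagonal matrix of these eigenvalues, and $V=((u_l,f_i)_{L^2})_{i,l}$. Then $\mathsf B_0=VV^*$ and $\mathsf B_1=V\mathsf DV^*$. Thus $\mathsf B_0^{-1/2}V$ is unitary, and $\mathsf B_0^{-1/2}\mathsf B_1\mathsf B_0^{-1/2}$ is the required matrix.
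\end{proof}

\begin{theorem}\label{t:abstract}
Under {\rm(H)}, $\la_n(a,\rho)\in\cR$ and $\la_n(a,\rho)\to\la_n(\lim a,\lim\rho)$ for every $n$.
\end{theorem}

\begin{proof}
If all limits are interior, take one pole of each group as its centre $z_i$, and combine Propositions \ref{p:cluster} and \ref{p:matrix} with Lemma \ref{l:rellich}. Limits on the boundary are treated in Section \ref{s:bdry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\cK_0$ be the field of convergent Laurent series in $\e$. Let $\cK$ be the field of Lemma \ref{l:field} for the group of all monomials. A positive infinitesimal $t\in\cK_0$ has the form $\e^pu(\e)$, with $p\in\N$, $u$ analytic and $u(0)>0$. So $\omega(t,0)=-\log t\in\cK$. If a cluster has $\nu>0$, then $2\nu\in\Gamma$ and $\omega=(1-t^{2\nu})/(2\nu)\in\cK$. Thus (H) holds, and Theorem \ref{t:abstract} gives the expansion. Lemma \ref{l:field} gives \eqref{eq:order}. Under the last assumption of the theorem, the group $\{\e^\gamma:\gamma\in\Gamma\}$ already suffices for (H).
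\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lines}]
If all $\rho^j$ are integers, the eigenvalues are constant. Otherwise let $\cR$ be the ring of convergent series in the three stated variables. Fix $c>\max_j|a^j|$, and take $D=D_r$, $D'=D_{c\e}$ and $t=c\e/r$. The germs listed in Lemma \ref{l:neck} are in $\cR$, and $\Lambda_{D'}$ does not depend on $\e$.

The non-negative operator $L(0)+\Lambda_{D'}(0)$ is coercive on a subspace of codimension one, so it is invertible if it is injective. A non-zero element of its kernel would extend to a non-zero $u$ with $\nabla_Au=0$, which forces every $\rho^j$ to be an integer. Hence Lemma \ref{l:neck}(a) applies, and Proposition \ref{p:matrix} provides the matrix. For $\nu=\frac12$, apply Lemma \ref{l:rellich} in the field of convergent Laurent series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:def}]
The set $\mathcal P=K^k\times[0,1]^k$ is definable. When $K=\Omega$, this follows by covering $\overline\Omega$ with finitely many interior discs and boundary charts. Take any ultrafilter of the Boolean algebra of definable subsets of $\mathcal P$. Along it, a definable function is eventually zero or eventually non-zero, and has a limit in $[-\infty,+\infty]$. Since restricted analytic functions are definable, the germs of definable functions form an analytic field.

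After merging poles with equal germs, (H) holds with this field as both $\cK_0$ and $\cK$. By Theorem \ref{t:abstract}, the ultrafilter contains a definable set on which $\la_n$ is definable. Finitely many definable sets with this property must cover $\mathcal P$, since otherwise their complements would all belong to one ultrafilter. So $\la_n$ is definable on $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:finite}]
By gauge invariance we may take $\rho\in[0,1]^k$. The coefficients of the trajectories for which $\delta_\e=|\la_{\e,n}-\la_{0,n}|$ is not eventually zero form a definable set. On this set,
\[
\gamma=\lim_{\e\to0^+}\frac{\log\delta_\e}{\log\e},\qquad q=\lim_{\e\to0^+}\frac{\log(\e^{-\gamma}\delta_\e)}{\log|\log\e|}
\]
are definable functions. Their ranges are countable by Theorem \ref{t:main}, and hence finite by o-minimality.
\end{proof}

\section{The vanishing order for $k$ odd}\label{s:odd}

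In this section we work in the setting of Theorem \ref{t:orders}, and we may assume $|a^j|<1$. Where the potential is $A_0^{k/2}$, we replace $u$ by $v=e^{-ik\theta/2}u$. The operator becomes $-\Delta$ on functions with $v(\theta+2\pi)=-v(\theta)$. The Fourier modes are $e^{i\mu\theta}$ with $\mu\in\frac12+\Z$, and $L_0:=L(0)=\diag(|\mu|)$.

\subsection{A first approximation, uniform in the domain}
Let $\Omega_p=(\id+\sum_ip_iX_i)(\Omega)$, where $X_i$ are finitely many smooth vector fields vanishing near $0$ and $p$ is small. The family may be trivial. Let $\la(\e,p)$ be the $n$-th eigenvalue in $\Omega_p$, and suppose that $\la(0,0)$ is simple.

After pulling back to $\Omega$, the form \eqref{eq:Q} is analytic in $p$ as well. The proof of Theorem \ref{t:lines} applies with the ring of convergent series in $(\e,p)$; in Proposition \ref{p:matrix} we restrict $f_1$ to a small annulus on which the $X_i$ vanish. Hence
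\begin{equation}\label{eq:joint}
\la(\e,p)\text{ is a convergent power series in }(\e,p).
\end{equation}
The real normalized eigenfunction for $\la(0,p)$ depends analytically on $p$. Near $0$ it has the form
\[
v_p=\sum_\mu c_\mu(p)\,|x|^{|\mu|}j_{|\mu|}\big(\la(0,p)|x|^2\big)e^{i\mu\theta},\qquad c_{-\mu}=\overline{c_\mu}.
\]
For a sequence $c$ and $s>0$, put $c^s=\sum_\mu c_\mu s^{|\mu|}e^{i\mu\theta}$. Let $\Lambda_a$ be $\Lambda_{D_1}(0)$ for the poles $a^j$, and define
\[
T_a=2L_0-4L_0(L_0+\Lambda_a)^{-1}L_0.
\]

\begin{lemma}\label{l:first}
As $(\e,p)\to0$ with $\e>0$,
\[
\la(\e,p)-\la(0,p)=\langle T_ac(p)^\e,c(p)^\e\rangle+o\big(\|c(p)^\e\|_Y^2\big).
\]
\end{lemma}

\begin{proof}
Write $\la=\la(\e,p)$, $\delta=\la-\la(0,p)$ and $c=c(p)$. Let $v$ denote the restriction of $v_p$ to $U$, and also its trace on $\partial D_r$. Let $Q_\e$ and $Q_0$ be the forms \eqref{eq:Q} for the poles $\e a^j$ and for the single pole $0$. By \eqref{eq:neck}, their difference is the boundary form $ETE$, where $T\to T_a$ and $\|E\|=O(\e^{1/2})$. The operator $E$ is real and diagonal, and
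\[
(Ev)_\mu=c_\mu\e^{|\mu|}\,\frac{j_{|\mu|}(\la\e^2)\,j_{|\mu|}(\la(0,p)r^2)}{j_{|\mu|}(\la r^2)}=c_\mu\e^{|\mu|}(1+o(1)),
\]
uniformly in $\mu$. At the energy $\la(0,p)$ we have $Q_0v=0$ and $\partial_\la Q_0[v,v]=-\|v_p\|_{L^2}^2=-1$. Therefore
\begin{align*}
Q_\e(\la)[v,v]&=-\delta+O(\delta^2)+\langle T_ac^\e,c^\e\rangle+o(\|c^\e\|_Y^2),\\
\|Q_\e(\la)v\|&=O\big(|\delta|+\e^{1/2}\|c^\e\|_Y\big).
\end{align*}
By simplicity, the block of $Q_\e(\la)$ on a fixed complement of $v_0|_U$ is uniformly invertible. Since $Q_\e(\la)$ is singular, its Schur complement on $\C v$ vanishes. Thus $Q_\e(\la)[v,v]=O(\|Q_\e(\la)v\|^2)$, and the lemma follows because $\delta\to0$.
\end{proof}

\begin{lemma}\label{l:one}
Let $T_b$ correspond to a single pole at $b\in(0,1)$. Let $c$ be a finite sequence with $c_{-\mu}=\overline{c_\mu}$. For $\mu=l+\frac12>0$ put $w_l=4^{-l}\binom{2l}l$ and $\xi_l=\mu w_lb^\mu c_\mu$. Then
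\begin{equation}\label{eq:one}
\langle T_bc^s,c^s\rangle=8\pi\re\int_0^s\Big(\sum_l\xi_l\sigma^l\Big)^2d\sigma.
\end{equation}
Moreover, if $a^j=b+ijh$ for $j=1,\dots,k$, then $T_a\to T_b$ as $h\to0^+$.
\end{lemma}

For a single mode, \eqref{eq:one} is the known leading term for one moving pole \cite{AF16,AFL20}.

\begin{proof}
Suppose that a two-valued harmonic function of locally finite energy, branched at the pole, equals $\sum(c_\mu|x|^{|\mu|}+d_\mu|x|^{-|\mu|})e^{i\mu\theta}$ for $|x|\ge1$. Then $\Lambda_b(c+d)=L_0(c-d)$, and so $T_bc=-2L_0d$. For $\mu=l+\frac12$, take
\[
f_b(z)=\sum_{q=0}^l\binom\mu qb^q(z-b)^{\mu-q}.
\]
Its derivative in $b$ telescopes to $-\mu w_lb^l(z-b)^{-1/2}$. Expand this in powers of $b/z$ and integrate from $f_0=z^\mu$. With $\mu'=l'+\frac12$, we get
\[
f_b=z^\mu-\sum_{l'\ge0}\frac{\mu w_lw_{l'}b^{\mu+\mu'}}{\mu+\mu'}z^{-\mu'},\qquad
T_be^{i\mu\theta}=\sum_{l'\ge0}\frac{2\mu\mu'w_lw_{l'}b^{\mu+\mu'}}{\mu+\mu'}e^{-i\mu'\theta}.
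\]
This identity and its conjugate give \eqref{eq:one}. For the last assertion, apply Lemma \ref{l:neck}(a) to a disc centred at $b$, with $t$ proportional to $h$, and then Lemma \ref{l:thick}.
\end{proof}

\subsection{Prescribing the expansion of the eigenfunction}
We use the standard formulas for the derivative of a simple Dirichlet eigenpair under a deformation $X$ of a smooth domain \cite{Henry}. If $v$ is normalized and $\mathbf n$ is the outer normal, they read
\[
\dot\la=-\int_{\partial\Omega}(X\cdot\mathbf n)(\partial_{\mathbf n}v)^2,\qquad(\Delta+\la)\dot v=-\dot\la v,\qquad\dot v|_{\partial\Omega}=-(X\cdot\mathbf n)\partial_{\mathbf n}v.
\]
The pole plays no role in their derivation, because $X$ vanishes near it.

\begin{lemma}\label{l:domain}
Let $M=2l_1+1\ge3$. There is a family $\Omega_p$, with $p$ near $0\in\R^{2l_1}$, of smooth strictly convex domains close to $D_1$, and a simple eigenvalue $\la(0,p)$, such that
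\[
p\mapsto(c_\mu(p))_{0<\mu<M/2}\in\C^{l_1}
\]
is a local analytic diffeomorphism sending $0$ to $0$.
\end{lemma}

\begin{proof}
Bessel functions of distinct positive half-integer orders have no common positive zero \cite[\S15.28]{Watson}. So on $D_1$ the square of the first positive zero of $J_{M/2}$ is an eigenvalue of multiplicity exactly two, with angular factors $\cos(M\theta/2)$ and $\sin(M\theta/2)$.

On the domain $\{|x|<1+s\cos M\theta\}$, consider the functions with $v(\theta+2\pi/M)=-v(\theta)$ that are even, respectively odd, in $\theta$. Both classes are invariant, and at $s=0$ each contains one of the two eigenfunctions. The derivatives in $s$ of the two eigenvalues are non-zero and opposite. Fix a small $s>0$ and call this domain $\Omega$. It has a simple eigenvalue $\la$ whose eigenfunction $v$ contains only modes $\mu\in\frac M2+M\Z$. In particular $c_\mu=0$ for $|\mu|<M/2$.

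It remains to show that the real linear map $X\mapsto(\dot c_\mu)_{0<\mu<M/2}$ is onto. Given $d\ne0$ with $d_{-\mu}=\overline{d_\mu}$, put
\[
w_0=\chi(|x|)\sum_{|\mu|<M/2}d_\mu|x|^{-|\mu|}j_{-|\mu|}(\la|x|^2)e^{i\mu\theta},
\]
where $\chi$ is a cut-off with small support, equal to $1$ near $0$. The function $(\Delta+\la)w_0$ is supported in an annulus, and it is orthogonal to $v$ because they have no mode in common. By the Fredholm alternative, we can add a finite energy function to $w_0$ and obtain $w$ with
\[
(\Delta+\la)w=0\ \text{ in }\Omega\setminus\{0\},\qquad w|_{\partial\Omega}=0,\qquad\int_\Omega vw=0.
\]
For $|\mu|<M/2$, the $\mu$-th mode of $\dot v$ is $\dot c_\mu|x|^{|\mu|}j_{|\mu|}(\la|x|^2)$. Apply Green's formula to $\dot v$ and $w$ outside a disc shrinking to $0$. This gives
\[
4\pi\sum_{|\mu|<M/2}|\mu|\,\dot c_\mu\overline{d_\mu}=\int_{\partial\Omega}(X\cdot\mathbf n)\,\partial_{\mathbf n}v\,\partial_{\mathbf n}w.
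\]
If the map were not onto, the left side would vanish for some $d\neq0$ and all $X$. Then $\partial_{\mathbf n}v\,\partial_{\mathbf n}w\equiv0$, so $v$ or $w$ would have zero Cauchy data on an arc. This contradicts unique continuation. We conclude by choosing $2l_1$ suitable fields and applying the inverse function theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orders}]
Part (i) follows from Theorem \ref{t:lines} and Lemma \ref{l:first}, since $\|c^\e\|_Y^2=O(\e^m)$.

For (ii), write $m=2l_0+1$, and let $l_1=N-l_0>l_0$ and $M=2l_1+1$. Take the family of Lemma \ref{l:domain}, and use $(c_\mu)_{0<\mu<M/2}$ as the coordinates $p$. Fix $b=\frac12$.

\smallskip\noindent\textbf{Step 1: choice of the poles.}
For $y=(y_{l_0},\dots,y_{l_1-1})\in\R^{N-m+1}$, we define a finite sequence $\hat c=\hat c(y)$ with $\hat c_{-\mu}=\overline{\hat c_\mu}$. Set $\hat c_\mu=0$ for $\mu>M/2$, and $\hat c_{M/2}=c_{M/2}(0)$. Determine the other entries, in the notation of Lemma \ref{l:one}, by
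\[
\sum_{l<l_1}\xi_l\sigma^l=e^{i\pi/4}\Big(\sigma^{l_0}+i\sum_{l=l_0}^{l_1-1}y_l\sigma^l\Big).
\]
Then \eqref{eq:one} gives
\[
\langle T_b\hat c^s,\hat c^s\rangle=-16\pi\sum_{l=l_0}^{l_1-1}\frac{y_l\,s^{l_0+l+1}}{l_0+l+1}+O(s^{N+1}).
\]
For a series $f=\sum f_qs^q$, put $\Theta f=(-qf_q/16\pi)_{m\le q\le N}$. Thus $\Theta\langle T_b\hat c^s,\hat c^s\rangle=y$. Let $y^*=(0,\dots,0,\pm1)$, and let $\mathcal B$ be the closed unit ball centred at $y^*$. By Lemma \ref{l:one} we can fix $a^j=b+ijh$, with $h>0$ so small that
\begin{equation}\label{eq:half}
\big|\Theta\langle T_a\hat c^s,\hat c^s\rangle-y\big|\le\tfrac12\quad\text{for all }y\in\mathcal B.
\end{equation}
These points lie on distinct lines through $0$.

\smallskip\noindent\textbf{Step 2: choice of the domain.}
Let $p(\delta,y)=\big(\delta^{l_1-l}\hat c_{l+1/2}(y)\big)_{0\le l<l_1}$, and put
\[
F(\delta,s,y)=\la\big(\delta s,p(\delta,y)\big)-\la\big(0,p(\delta,y)\big).
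\]
By \eqref{eq:joint}, $F$ extends holomorphically to small $\delta$, $|s|<2$, and $y$ in a complex neighbourhood of $\mathcal B$. For $s\in(0,1)$ and $y\in\mathcal B$,
\[
c(p(\delta,y))^{\delta s}=\delta^{M/2}\big(\hat c^s+O(\delta)\big)\quad\text{in }Y.
\]
Lemma \ref{l:first} shows that $\delta^{-M}F\to\langle T_a\hat c^s,\hat c^s\rangle$ as $\delta\to0^+$. So the Taylor coefficients of $F$ in $\delta$ of order less than $M$ vanish identically, and $\delta^{-M}F$ is holomorphic. The convergence therefore holds for each Taylor coefficient in $s$, uniformly on $\mathcal B$.

By \eqref{eq:half}, for a small fixed $\delta>0$ the continuous map $y\mapsto y^*+y-\Theta(\delta^{-M}F)$ sends $\mathcal B$ into itself. Brouwer's theorem gives $y$ with $\Theta(\delta^{-M}F)=y^*$. In the domain $\Omega_{p(\delta,y)}$ the eigenfunction vanishes to order exactly $m/2$, because $\xi_l=0$ for $l<l_0$ and $\xi_{l_0}\ne0$. By (i), the eigenvalue variation has no term of order less than $m$. By the choice of $y$, we have $b_l=0$ for $m\le l<N$, while $b_N\ne0$ has the sign opposite to that of the last entry of $y^*$.
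\end{proof}

\section{Poles reaching the boundary}\label{s:bdry}

We complete the proof of Theorem \ref{t:abstract}. Assume (H), and let $\psi$ be a chart at an admissible boundary point. Throughout, $\la$ ranges over a fixed disc, and operators are regarded as bounded holomorphic functions of $\la$.

A \emph{half-cell} is a set $D=\psi(D_R^+(x))$, where $x,R\in\cK_0$, $x\to0$, and $R>0$ has a sufficiently small limit, possibly zero. We parametrize it by $z\mapsto\psi(x+Rz)$, $z\in D_1^+$. Since the magnetic energy is conformally invariant, the equation becomes
\[
(i\nabla+A)^2u=Vu,\qquad V=\la R^2|\psi'(x+Rz)|^2.
\]
The weight $V$ is $\cR$-analytic and small in the Banach algebra of series $\sum V_{pq}z^p\bar z^q$ with norm $\sum|V_{pq}|2^{p+q}$.

We normalize $A$ to vanish near the arc, which is possible because a collar of the arc is simply connected. Let $Y_+$ be the space of series $\sum_{n\ge1}g_n\sin n\theta$ with $\sum n|g_n|^2<\infty$. Define $\Lambda_D:Y_+\to Y_+^*$ as in Section \ref{s:dtn}, with the Dirichlet condition on the diameter. By the Poincar\'e and diamagnetic inequalities, $\Lambda_D$ is well defined and $\re\langle\Lambda_Dg,g\rangle\ge0$.

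\begin{lemma}\label{l:halfneck}
Let all poles of $D$ lie in $D'=\psi(D_{tR}^+(x))$, where $t\in\cK_0$ and $t\to0^+$. If $\Lambda_{D'}$ is $\cR$-analytic, so is $\Lambda_D$. Its limit is the operator with weight $\lim V$ and no poles.
\end{lemma}

\begin{proof}
We construct solutions on the half-annulus by integration in $z$ and $\bar z$, following Vekua's method \cite{Vekua}. For $n\in\Z\setminus\{0\}$, consider the Banach space of series
\[
F=z^n\sum_{p,q\ge0}(c_{pq}+d_{pq}\log z)z^p\bar z^q,\qquad d_{pq}=0\ \text{ if }n+p<0,
\]
with norm $\sum(|c_{pq}|+|d_{pq}|)2^{p+q}$. Integrate $F$ termwise, once in $z$ and once in $\bar z$. From the result subtract the holomorphic series obtained from it by replacing $\bar z$ with $z$. This defines an operator $\mathcal G$ on the space, of norm at most $16$, with $\partial\bar\partial\mathcal GF=F$. The series $\mathcal GF$ contains only terms with $p+q\ge2$. Its logarithmic and non-logarithmic parts vanish separately on the real axis.

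For $\|V\|<\frac18$, the function $F_n=(I+\frac14\mathcal GV)^{-1}z^n$ solves $-\Delta F_n=VF_n$ and equals $z^n$ on the real axis. It is holomorphic in $V$, and $\|F_n-z^n\|\le8\|V\|$. Define $\widetilde F_n$ by exchanging the roles of $z$ and $\bar z$, and put
\[
u_n=\operatorname{sgn}(n)\,\frac{F_n-\widetilde F_n}{2i}=|z|^n\sin(|n|\theta)+\cdots.
\]
These solutions vanish on the real axis away from $0$, and they are regular at $0$ when $n>0$. For $g,h\in Y_+$ let
\[
u=\sum_{n\ge1}(g_nu_n+h_nt^nu_{-n}).
\]

Consider $u$ on the two collars $\frac12<|z|<1$ and $z=t\zeta$, $1<|\zeta|<2$, in the upper half-plane. For fixed $(p,q)$, each of the sums over $n$ is $z^p\bar z^q$ times a holomorphic or antiholomorphic series, possibly multiplied by a logarithm. The coefficients of that series are bounded by $C2^{-p-q}|g_n|$ or $C2^{-p-q}|h_n|t^n$. On the inner collar we write
\[
z^p\bar z^q\log z=t^{p+q-2}\zeta^p\bar\zeta^q(t^2\log t+t^2\log\zeta),
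\]
and similarly for $\log\bar z$. So the $(p,q)$ term has $H^1$ norm at most $C(1+p+q)2^{-p-q}(\|g\|+\|h\|)$ on both collars. The bound persists when $t$ and $t^2\log t$ are replaced by independent small complex variables. Hence the restrictions of $u$ to the collars are $\cR$-analytic operators of $(g,h)$. So are its Dirichlet data and its weak Neumann data on the two arcs.

In the limit, $u$ equals $\sum g_nu_n$ on the outer collar and $\sum h_n|\zeta|^{-n}\sin n\theta$ on the inner one. The function $u$ extends to the solution in $D$ with trace $f$ if $u=f$ on the outer arc and $\partial_{|\zeta|}u=\Lambda_{D'}u$ on the inner arc. This is an $\cR$-analytic linear system for $(g,h)$, whose limit is
\[
(I+O(\|V\|))g=f,\qquad\big(\diag(n)+\lim\Lambda_{D'}\big)h=0.
\]
The first operator is invertible because $V$ is small, and the second because it is coercive. Solving the system and taking the outer Neumann data proves the lemma.
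\end{proof}

\begin{proposition}\label{p:halfcluster}
Let $D=\psi(D_R^+(x))$ be a half-cell with poles $\psi(b^j)$. Suppose that $|b^j-x|=o(R)$ for all $j$, and $x=\re b^j$ for some $j$. Then $\Lambda_D$ is $\cR$-analytic, and its limit is the operator without poles.
\end{proposition}

\begin{proof}
We use induction on the number of poles. Put $R'=2\max_j|b^j-x|>0$. By Lemma \ref{l:halfneck}, it suffices to prove that $\Lambda_{D'}$ is $\cR$-analytic for $D'=\psi(D_{R'}^+(x))$. After a similarity, $D'=\varphi(D_1^+)$, where
\[
\varphi(\zeta)=\frac{\psi(x+R'\zeta)-\psi(x)}{R'\psi'(x)}
\]
is $\cR$-analytic in $C^1(\overline{D_2})$ and tends to the identity.

Group the points $\zeta^j=(b^j-x)/R'$ by their limits $z_i^0$. One of the points is purely imaginary and one has modulus $\frac12$, so they do not all have the same real limit. Fix a small $r$ and one point $\zeta^j$ in each group.
\begin{itemize}
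\item If $z_i^0$ is real, put $z_i=\re\zeta^j$ and remove $\varphi(D_r^+(z_i))$. This is a half-cell with fewer poles, so the induction hypothesis applies. With only one pole this case does not occur.
\item If $z_i^0$ is not real, put $z_i=\varphi(\zeta^j)$ and remove the Euclidean disc $D_r(z_i)$. Proposition \ref{p:cluster} applies to it in the present coordinates.
\end{itemize}
With cut-offs as in Subsection \ref{ss:thick}, put
\[
\Phi=\varphi\circ\Big(\id+\sum_{z_i^0\in\R}(z_i-z_i^0)\chi_i\Big)+\sum_{z_i^0\notin\R}\chi_i\,(\id+z_i-z_i^0-\varphi).
\]
This map is $\cR$-analytic and tends to the identity in $C^1$. It carries a fixed domain $U$ onto what remains of $D'$, and it respects the parametrizations of all arcs and circles. On $U$ take the potential $\sum_{z_i^0\notin\R}\beta_iB_i$, with $B_i$ as before but vanishing near all the arcs. The form \eqref{eq:Q}, with one term for each removed disc or half-cell, is then $\cR$-analytic. It is uniformly coercive on the functions vanishing on the boundary of $D_1^+$. Its Schur complement $\Lambda_{D'}$ is therefore $\cR$-analytic, as in Lemma \ref{l:thick}.
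\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:abstract}]
Treat the interior limit points as in Subsection \ref{ss:thick}. At a boundary limit point $P_i$, with chart $\psi_i$, let $x_i=\re\psi_i^{-1}(a^j)$ for one pole $a^j\to P_i$, and remove the half-cell $\psi_i(D_r^+(x_i))$. Near $P_i$ take $\Phi=\psi_i\circ(\id+x_i\chi)\circ\psi_i^{-1}$, where $\chi\in C_c^\infty(D_{3r})$ is real and equals $1$ on $D_{2r}$.

Since the sets $\psi_i(D_{4r}^+)$ are simply connected, the fields $B_h$ of the interior points can be chosen to vanish near all half-cells. For $P_i$, choose a bounded field $B_i$ which differs from $A_{P_i}^1$ by a gradient in $\Omega$ and vanishes near all the removed sets. A closed curve in $\Phi(U)$ has the same winding number about $P_i$ as about each pole of its half-cell. So the push-forward of $\sum\beta_iB_i$, joined to normalized potentials in the removed sets, is gauge equivalent to the original potential.

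By Propositions \ref{p:cluster} and \ref{p:halfcluster}, the resulting form $Q$ is $\cR$-analytic, and its limit is the corresponding form for $H_0$. The proof of Proposition \ref{p:matrix} now applies, with the test functions also set to zero on the sets $\psi_i(D_{3r}^+)$. Lemma \ref{l:rellich} completes the argument.
\end{proof}

\end{document}
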